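\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\n}{\mathfrak n}

\begin{document}
\title{Purely inseparable coverings and the integral Chern classes of Frobenius powers}
\author{Claude}
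\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurano expressed the divisor class of the Frobenius power ${}^eA$ of a normal local ring through the canonical class, up to torsion. We prove the formula in the divisor class group itself, for all finitely generated modules and for imperfect residue fields.

We then treat all codimensions. On an F-finite regular scheme, the Riemann-Roch formula for each Chern class $c_k(F^e_*E)$ holds in the integral Chow group as soon as the denominator of that formula is cleared. We compute this denominator and show that no smaller multiplier is possible. On a smooth $n$-fold over a perfect field it is $1$ whenever $k<(p-1)p^{e(n-k)}$.
\end{abstract}

\section{Introduction}

Let $A$ be a Noetherian ring of prime characteristic $p$. Fix an integer $e>0$ and put $q=p^e$. For an $A$-module $M$, write ${}^eM$ for its restriction of scalars along the $e$-th Frobenius map $F^e$. The ring is \emph{F-finite} if ${}^1A$ is finitely generated. If $A$ is a normal domain, $\cl:\mathrm G_0(A)\to\Cl(A)$ denotes the determinant map from the Grothendieck group to the divisor class group.

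In his study of the second coefficient of the Hilbert-Kunz function, Kurano asked when $\cl({}^1A)$ vanishes and how $\cl({}^eA)$ depends on $e$. He gave the following answer modulo torsion \cite[Question~1.2, Theorem~1.3]{K}.

\begin{Theorem}[Kurano]\label{kurano}
Let $A$ be an F-finite normal local ring of dimension $d$ which has perfect residue field and is a quotient of a regular local ring. Then
\[
\cl({}^eA)=\frac{q^d-q^{d-1}}2\cl(\omega_A)\quad\text{in }\Cl(A)\otimes\Q .
\]
\end{Theorem}

For a smooth variety $X$, the method of \cite{K} gives every $c_k(F^e_*\cO_X)$ in the rational Chow group. Sun \cite{Su} gave the rational formula for $c_1(F_*E)$, where $E$ is a vector bundle. Chan and Kurano \cite{CK} extended the application to Hilbert-Kunz functions to rings regular in codimension one.

Some control of the torsion is also known. Duality determines $2c_1(F^e_*\cO_X)$; compare the discussion of determinants in \cite{CP}. The computation of $F^*F_*\cO_X$ in \cite{PR,Su} leads to the formula for $q^kc_k(F^e_*\cO_X)$. Integral Riemann-Roch theorems for general morphisms, such as that of Pappas \cite{P} in characteristic zero, carry multipliers coming from the Todd denominators, beginning with $2$ for $c_1$. This leaves two questions.

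\begin{Question}
\begin{enumerate}
\item Does Theorem~\ref{kurano} hold in $\Cl(A)$?
\item What is the smallest multiple of $c_k(F^e_*\cO_X)$ that is given by a universal formula in the integral Chow group?
\end{enumerate}
\end{Question}

We answer both. Differentials are taken over $\Fp$ unless a base is indicated. For an F-finite normal domain $A$ whose fraction field $K$ has $[K:K^p]=p^n$, put $\omega_A=(\wedge^n\Omega_A)^{**}$. If $A$ is local, this is the usual canonical module (Remark~\ref{canonical}).

\begin{Theorem}\label{main}
Let $A$ be an F-finite normal domain, with $n\ge1$ as above and $(p,n)\ne(2,1)$. For every finitely generated $A$-module $M$,
\[
\cl({}^eM)=q^{n-1}\cl(M)+\frac{q^n-q^{n-1}}2\,\rank_AM\cdot\cl(\omega_A)
\quad\text{in }\Cl(A).
\]
\end{Theorem}

The excluded case is a true exception (Example~\ref{elliptic}). It does not matter for local rings, which then have trivial class group.

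\begin{Corollary}\label{cor}
Let $A$ be an F-finite local ring of dimension $d\ge2$ with residue field $\kappa$, and put $n=d+\log_p[\kappa:\kappa^p]$.
\begin{enumerate}
\item If $A$ is normal, then $\cl({}^eA)=0$ if and only if $\cl(\omega_A)$ has finite order dividing $(q^n-q^{n-1})/2$.
\item In general, write $A$ as a quotient of an F-finite regular local ring $S$ of dimension $d+c$, which is possible by \cite[Remark~13.6]{G}. Put $[M]^\dagger=\sum_i(-1)^i[\Ext_S^{c+i}(M,S)]$. Then, for every finitely generated $M$,
\[
[{}^eM]\equiv q^n[M]+\frac{q^n-q^{n-1}}2\bigl([M]^\dagger-[M]\bigr)
\]
in $\mathrm G_0(A)$ modulo the classes of modules of dimension at most $d-2$.
\end{enumerate}
\end{Corollary}

Theorem~\ref{main} is the codimension one case of our main result. Fix $n,m\ge1$, and let $P_k$ be the part of degree $k$ of
\begin{equation}\label{defP}
\prod_{b=1}^m\ \prod_{0\le a_1,\dots,a_n<q}
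\Bigl(1+\frac{y_b+a_1x_1+\dots+a_nx_n}{q}\Bigr).
\end{equation}
We regard $P_k$ as a rational polynomial in the Chern classes of two bundles with Chern roots $x_i$ and $y_b$. Let $v$ be the $p$-adic valuation, write $t_+=\max(t,0)$, and set
\[
r(k)=\Bigl\lfloor\frac{k}{p-1}\Bigr\rfloor-v\bigl((k-1)!\bigr),
\qquad
\delta_k=p^{(r(k)-e(n-k))_+}.
\]

\begin{Theorem}\label{chern}
Let $1\le k\le n$.
\begin{enumerate}
\item The polynomial $\delta_kP_k$ has integer coefficients. Let $X$ be a connected F-finite regular Noetherian scheme with $\rank\Omega_X=n$, and let $E$ be a vector bundle of rank $m$ on $X$. Then
\[
\delta_k\,c_k(F^e_*E)=(\delta_kP_k)(\Omega_X,E)\quad\text{in }\CH^k(X).
\]
\item Let $\delta>0$ be an integer. Suppose that one integer polynomial in the Chern classes of $\Omega_X$ equals $\delta\,c_k(F^e_*\cO_X)$ for all smooth projective $n$-folds $X$ over $\overline{\mathbb F}_p$. Then $\delta_k$ divides $\delta$.
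\end{enumerate}
\end{Theorem}

Here $\CH^k(X)$ is the integral Chow group of codimension $k$, and Chern classes are applied to $[X]$ as in \cite[3.2, 20.1]{F}. Since $\dim X\le n$, all codimensions are covered. For a smooth variety over a perfect field, $n=\dim X$.

\begin{Remark}
Let $\sigma$ be the sum of the base $p$ digits of $k-1$. Then $r(k)=\lfloor(1+\sigma)/(p-1)\rfloor$, and hence $k\ge(p-1)p^{r(k)-1}$. Therefore
\[
c_k(F^e_*E)=P_k(\Omega_X,E)\quad\text{in }\CH^k(X)\qquad\text{if }k<(p-1)q^{n-k}.
\]
This includes every $k$ if $p\ge n+2$, and every $k<n$ if $q\ge n$.
\end{Remark}

The proof uses the non-reduced structure group of the Frobenius morphism. This group was studied by Severitt \cite{Se}, who traces the idea to a correspondence between Deligne and Rost. See also Rost's notes \cite{R} on Frobenius images and divisibility of characteristic classes. For smooth varieties the case $k=1$ is implicit in this point of view, since it compares two characters of the group. For $k\ge2$ one has to control $p$-torsion in the Chow ring of the classifying space. The new tool for this is Theorem~\ref{key}, a divisibility theorem for the coefficients of cycles representing characteristic classes of purely inseparable coverings.

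Section~2 contains the proofs and Section~3 some examples.

\section{A proof of Theorem~\ref{main} and Theorem~\ref{chern}}

Put $\lambda_k=e(n-k)-r(k)$, so that $\delta_k=p^{(-\lambda_k)_+}$, and put
\[
r'(k)=\Bigl\lfloor\frac{k-1}{p-1}\Bigr\rfloor-v\bigl((k-1)!\bigr).
\]
Thus $r(k)=r'(k)+1$ if $p-1$ divides $k$, and $r(k)=r'(k)$ otherwise. We have $v(i!)\le\lfloor(i-1)/(p-1)\rfloor$ for $i\ge1$, and $v((pk-1)!)=k-1+v((k-1)!)$. These give
\begin{equation}\label{num1}
v(k)\le r'(k)\le r(k)\le k,\qquad r(pk)=r(k)+1,\qquad r'(pk)=r'(k)+1,
\end{equation}
and, for $0<i<k$,
\begin{equation}\label{num2}
r(k-i)-v\binom{k-1}{i}
=\Bigl\lfloor\frac{k-i}{p-1}\Bigr\rfloor+v(i!)-v\bigl((k-1)!\bigr)\le r'(k).
\end{equation}
For a polynomial, $v$ denotes the least valuation of a coefficient. For a symmetric polynomial it may be computed either in the roots or in the elementary symmetric functions.

\begin{Lemma}\label{denom}
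For $1\le k\le n$, the polynomial $\delta_kP_k$ is integral. If $m=1$ and $y_1=0$, the least common denominator of $P_k$ is exactly $\delta_k$.
\end{Lemma}

\begin{proof}
Since $q^kP_k$ is integral, it suffices to show $v(P_k)\ge\lambda_k$, with equality in the special case. Put $h(x)=(\exp x-1)/x$ and $g(x)=h(qx)/h(x)$. The $j$-th power sum $S_j$ of the linear forms in \eqref{defP} satisfies
\[
\frac{S_j}j=(j-1)!\,q^{n-j}\Bigl[\sum_b\exp(y_b)\prod_ig(x_i)\Bigr]_j ,
\]
where $[\ ]_j$ is the part of degree $j$. The series $f$ with $v([f]_j)\ge-j/(p-1)$ for all $j$ form a ring. It contains $\exp$, $h$, $1/h$ and $g$. Hence $v(S_j/j)\ge\lambda_j$.

The coefficient of $x^{p-1}$ in $g$ is $-1/p!$ modulo $\Z_{(p)}$. The coefficient of $x$ is $(q-1)/2$, a unit when $p$ is odd. Write $k=u(p-1)+s$ with $0\le s<p-1$; then $u+s\le n$. The coefficient of $(x_1\cdots x_u)^{p-1}x_{u+1}\cdots x_{u+s}$ in $\prod g(x_i)$ has valuation $-u$. So $v(S_k/k)=\lambda_k$ in the special case.

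By Newton's formula,
\[
P_k=\sum_{t\ge1}\frac{(-1)^{k-t}}{t!}\sum_{j_1+\dots+j_t=k}\ \prod_i\frac{S_{j_i}}{j_i}.
\]
We have $\sum r(j_i)\le\lfloor k/(p-1)\rfloor$. Hence the valuation of a term with $t\ge2$ exceeds $\lambda_k$ by at least
\[
e(t-1)n-v((k-1)!)-v(t!)\ge(t-1)k-(k-2)-(t-1)>0 . \qedhere
\]
\end{proof}

It is convenient to replace Chern classes by Witt coordinates.

\begin{Remark}\label{witt}
Let $s_k$ be the $k$-th power sum of the Chern roots. Define classes $w_k$ of degree $k$ by
\begin{equation}\label{defw}
\frac{s_k}k=\sum_{p^i\mid k}p^{-i}\,w_{k/p^i}^{\,p^i}.
\end{equation}
Equivalently, $\prod_k\mathrm{AH}(w_kt^k)=(1-c_1t+c_2t^2-\cdots)^{-1}$, where $\mathrm{AH}(t)=1+t+\cdots\in\Z_{(p)}[[t]]$ is the Artin-Hasse series. Thus $\Z_{(p)}[w_1,w_2,\dots]=\Z_{(p)}[c_1,c_2,\dots]$, and $c_k=(-1)^{k-1}w_k$ modulo products of lower $w_j$.

For $p\nmid j$, the Witt vector $(w_j,w_{pj},\dots)$ has the additive ghost components $s_{p^ij}/j$. Consequently, for bundles $M_a$ and integers $n_a$, the difference
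\[
w_k\Bigl(\sum n_a[M_a]\Bigr)-\sum n_aw_k(M_a)
\]
is an integer polynomial without constant term in the $w_{k/p^i}(M_a)$, $i\ge1$.
\end{Remark}

Through the proof of Theorem~\ref{key}, schemes are separated and of finite type over $\Fp$, and Chow groups have coefficients in $\Z_{(p)}$. The next lemma is the Riemann-Roch theorem without denominators for a divisor (cf.\ \cite[15.3]{F}), together with an estimate of its coefficients.

\begin{Lemma}\label{divisor}
Let $\iota:D\to B$ be an effective Cartier divisor on an integral scheme. Let $0\to M'\to M\to\iota_*N\to0$ be exact, where $M,M'$ are vector bundles on $B$ and $N$ is a vector bundle of rank $\mu>0$ on $D$. Then
\[
w_k([M]-[M'])\cap[B]=\iota_*(Q\cap[D]).
\]
Here $Q\in\Z_{(p)}[x,w_1,\dots,w_{k-1}]$ is evaluated at $x=c_1(\cO_D(D))$ and $w_j=w_j(N)$. It lies in the ideal generated by
\[
p^{(v(\mu)-r'(k))_+}\quad\text{and}\quad p^{(r(j)-r'(k))_+}w_j\quad(j<k).
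\]
\end{Lemma}

\begin{proof}
Let $R=\Z_{(p)}[x,w_1,w_2,\dots]$. Let $W_k\in R$ be the universal expression for $w_k(\xi-\xi\otimes\mathcal L^{-1})$, where $\xi$ is a virtual bundle of rank $\mu$, $w_j=w_j(\xi)$ and $x=c_1(\mathcal L)$. It vanishes at $x=0$, so we may put $Q=W_k/x$.

Let $I_0\subset R$ be the ideal generated by $\mu$ and all $p^{r(j)}w_j$, and put $I_r=p^{-r}I_0\subset R[1/p]$. By \eqref{num1} and \eqref{defw}, $s_j/j\in I_{r(j)}$. By \eqref{num1} and \eqref{num2},
\[
\frac{s_k(\xi-\xi\otimes\mathcal L^{-1})}k
=-\frac\mu k(-x)^k-\sum_{i=1}^{k-1}\binom{k-1}i(-x)^i\frac{s_{k-i}}{k-i}\in I_{r'(k)}.
\]
By induction on $k$ we may assume $W_{k/p^i}\in I_{r'(k)-i}\cap R$ for $i\ge1$. Then \eqref{defw} gives $W_k\in I_{r'(k)}\cap R$. Since $I_{r'(k)}$ is spanned by scalar multiples of monomials, and its generators do not involve $x$, the polynomial $Q$ lies in the stated ideal.

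For the formula, let $\widetilde B$ be the blow-up of $B\times\PP^1$ along $D\times\{\infty\}$. It contains $D\times\PP^1$ as a Cartier divisor. Its fiber over $\infty$ is the sum of a copy $B_\infty$ of $B$, disjoint from this divisor, and a $\PP^1$-bundle $u:\Pi\to D$. The divisor meets $\Pi$ in a section $D_\infty$ with normal bundle $\cO_D(D)$.

Let $\widetilde M$ be the pull-back of $M$ to $\widetilde B$. It surjects onto the pull-back of $N$ to $D\times\PP^1$, with locally free kernel $\widetilde M'$. The class $\zeta=[\widetilde M]-[\widetilde M']$ restricts to $[M]-[M']$ on $B\times\{0\}$, to zero on $B_\infty$, and to $[u^*N]-[u^*N(-D_\infty)]$ on $\Pi$. In particular $w_k(\zeta)\cap[\Pi]=Q\cap[D_\infty]$. Apply $w_k(\zeta)$ to the relation $[B\times\{0\}]=[B_\infty]+[\Pi]$ and push forward to $B$.
\end{proof}

Let $f:Y\to B$ be a finite universal homeomorphism and put $\cA=f_*\cO_Y$. A \emph{$Y$-bundle} is an $\cA$-module that is locally free of constant finite rank over $\cO_B$. For $z\in B$, let $p^{a_Y(z)}$ be the degree of the residue field extension at the point of $Y$ above $z$. A composition series of the fiber at $z$ shows that
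\begin{equation}\label{rank}
a_Y(z)\le v(\rank M)\quad\text{for every nonzero $Y$-bundle $M$}.
\end{equation}
For $r\ge0$, let $J_r(Y/B)\subset\CH_*(B)_{(p)}$ be the submodule generated by the classes
\[
p^{(a_Y(z)-r)_+}\,[\overline{\{z\}}],\qquad z\in B .
\]
These graded submodules increase with $r$, and $pJ_{r+1}\subset J_r$. If $g:B'\to B$ is proper, then
\begin{equation}\label{push}
g_*J_r(Y_{B'}/B')\subset J_r(Y/B).
\end{equation}
Indeed, let $z'$ lie over $z$ with finite residue degree $t$. Taking a compositum of residue fields gives $v(t)+a_{Y_{B'}}(z')\ge a_Y(z)$.

\begin{Theorem}\label{key}
For every $Y$-bundle $M$, every $k\ge1$ and every $\alpha\in\CH_*(B)_{(p)}$,
\[
w_k(M)\cap\alpha\in J_{r(k)}(Y/B).
\]
\end{Theorem}

\begin{proof}
We use induction on $k$, for all $Y\to B$ at once. By \eqref{push} we may assume that $B$ is integral and $\alpha=[B]$. For the same reason we may \emph{modify} $B$, that is, pull everything back to an integral scheme that is proper and birational over $B$. We may also assume $M\ne0$.

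Let $\eta$ be the generic point of $B$ and $K$ its function field. Let $L$ be the residue field of the Artinian local ring $\cA_\eta$, and write $[L:K]=p^a$.

\medskip\noindent
\emph{Step 1. On integer combinations $\xi$ of $Y$-bundles, the class $w_k(\xi)\cap[B]$ modulo $J_{r'(k)}(Y/B)$ is additive in $\xi$, and it vanishes if $\rank\xi=0$.}

Additivity follows from Remark~\ref{witt} and the induction hypothesis, since $r(k/p^i)\le r'(k)$ for $i\ge1$.

Take a composition series of the generic fiber of a $Y$-bundle. After a modification it extends to a filtration by subbundles: take the closure of the corresponding point of a flag bundle. These subbundles are $\cA$-stable, because they are so generically and the quotients are torsion-free. So we may assume $\xi=[M]-[M']$ with $M_\eta\simeq M'_\eta\simeq L$.

Blow up the ideal of denominators of an $\cA_\eta$-isomorphism $M_\eta\to M'_\eta$. Then, for an effective Cartier divisor $D$, the $Y$-bundle $M(-D)$ embeds in both $M$ and $M'$. Thus we may assume that $M'\subset M$ are $Y$-bundles of the same rank $t$.

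Next blow up the ideals of $j\times j$ minors of this inclusion, for $1\le j\le t$. Over each local ring the matrix now has a diagonal form with entries $d_1\mid d_2\mid\dots\mid d_t$. To see this, divide by a generator of the ideal of entries, split off a unit entry, and repeat. As $d_1\cdots d_j$ generates the ideal of $j\times j$ minors, the $d_j$ define global Cartier divisors $0=D_0\le D_1\le\dots\le D_t$.

Put $M_j=M'+M(-D_j)$. Locally $M_j=\bigoplus_id_{\min(i,j)}\cO_B$, with $d_0=1$. So $M=M_0\supset\dots\supset M_t=M'$ are $Y$-bundles, and $M_{j-1}/M_j$ is locally free on the divisor $D_j-D_{j-1}$.

We are reduced to the situation of Lemma~\ref{divisor}, with $N$ a $Y_D$-bundle. Each ideal generator listed there maps $\CH_*(D)_{(p)}$ into $J_{r'(k)}(Y_D/D)$. For the first this follows from \eqref{rank}, and for the others from the induction hypothesis. Now \eqref{push} completes Step~1.

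\medskip\noindent
\emph{Step 2. Suppose that $p-1$ does not divide $k$.}

We use the classical eigenvalue argument for Adams operations. Choose $1<l<p$ with $l^k\not\equiv1\pmod p$. Let $\cA_l\subset\cA^{\otimes l}$ be the algebra of symmetric tensors, and $Y_l=\Spec_B\cA_l$. The multiplication map $\cA_l\to\cA$ is surjective, since $l$ is invertible. Its kernel is nilpotent, since $f$ is radicial. Hence $Y_l\to B$ is a finite universal homeomorphism and $J_r(Y_l/B)=J_r(Y/B)$.

The bundle $M$ and the direct summands $\wedge^iM\otimes\mathrm{Sym}^{l-i}M$ of $M^{\otimes l}$ are $Y_l$-bundles, and
\[
\psi^l[M]=\sum_{i=1}^l(-1)^{i-1}i\,[\wedge^iM\otimes\mathrm{Sym}^{l-i}M].
\]
This class has the same rank as $M$, and $w_k(\psi^l[M])=l^kw_k(M)$ by the splitting principle. Step~1 for $Y_l$ gives $(l^k-1)w_k(M)\cap[B]\in J_{r'(k)}(Y/B)$. As $l^k-1$ is a unit, we are done in this case.

\medskip\noindent
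\emph{Step 3. Suppose that $p-1$ divides $k$, so that $r'(k)=r(k)-1$.}

We use a second induction, on $a$. If $a=0$, the filtration in Step~1 provides a $Y$-bundle of rank one after a modification. Then $J_{r(k)}$ is the whole Chow group by \eqref{rank}.

If $a>0$, choose $K\subset L'\subset L$ with $[L:L']=p$. The surjection $\cA_\eta\otimes_KL'\to L$ is an $L'$-point of the Grassmannian of rank $p$ quotients of $\cA$. Let $Z$ be the normalization in $L'$ of the closure of its image. Then $Z$ is proper over $B$ and carries a rank $p$ quotient bundle of $\cA\otimes\cO_Z$. The kernel is an ideal, since it is so generically and the quotient is torsion-free.

By the flattening theorem \cite[Th\'eor\`eme~5.2.2]{RG}, the strict transform of $Z$ is flat after a modification of $B$. We may further assume that $B$ is normal. We obtain a finite flat morphism $h:Y'\to B$ of degree $p^{a-1}$, where $Y'$ is integral with function field $L'$. It is a universal homeomorphism, because $B$ is normal and $L'/K$ is purely inseparable. We also obtain a rank $p$ bundle $N$ on $Y'$ on which $\cA$ acts $\cO_{Y'}$-linearly. Thus $h_*N$ has rank $p^a$ and is both a $Y$-bundle and a $Y'$-bundle.

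The fiber of $N$ at the point above $z\in B$ is an $\cA\otimes\kappa(z)$-module of dimension $p^{a_{Y'}(z)+1}$ over $\kappa(z)$. Hence $a_Y(z)\le a_{Y'}(z)+1$ for all $z$, and so
\begin{equation}\label{shift}
J_{r(k)-1}(Y'/B)\subset J_{r(k)}(Y/B).
\end{equation}
Step~1 for $Y'$ gives
\[
w_k(h_*N)\cap[B]\equiv p\,w_k(h_*\cO_{Y'})\cap[B]\pmod{J_{r(k)-1}(Y'/B)}.
\]
By induction on $a$, the right side lies in $pJ_{r(k)}(Y'/B)\subset J_{r(k)-1}(Y'/B)$. By \eqref{shift}, $w_k(h_*N)\cap[B]\in J_{r(k)}(Y/B)$. Finally, $p^a$ divides $\rank M$. So Step~1 for $Y$ shows that $w_k(M)\cap[B]$ is an integer multiple of this class modulo $J_{r'(k)}(Y/B)$.
\end{proof}

We now construct a universal Frobenius morphism. From here on Chow groups are integral unless a subscript indicates otherwise. Put
\[
\Lambda=\Fp[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q),\qquad\n=(t_1,\dots,t_n).
\]
Let $G$ be the affine group scheme of pairs consisting of an algebra automorphism of $\Lambda$ and a compatible semilinear automorphism of $\Lambda^m$. Let $H\subset G$ be the stabilizer of $\n$. The translations $t_i\mapsto t_i+b_i$ with $b_i^q=0$ show that $G/H=\Spec\Lambda$.

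We approximate the classifying space as in Totaro \cite{T}. Embed $G$ in some $\mathrm{GL}_N$. Let $V$ be the space of $N\times(N+n)$ matrices and $U\subset V$ the open set of matrices of rank $N$. Its complement has codimension $n+1$. The quotient of $U$ by any closed subgroup scheme of $G$ is a homogeneous space of $\mathrm{GL}_{N+n}$, hence a smooth quasi-projective variety. Put
\[
\pi:Y=U/H\longrightarrow B=U/G .
\]
Twisting $(\Lambda,\Lambda^m)$ by the torsor $U\to B$ gives $(\pi_*\cO_Y,\pi_*\cE)$, where $\cE$ is a bundle of rank $m$ on $Y$. In particular $\pi$ is finite and flat of degree $q^n$.

The $q$-th power of any section of $\pi_*\cO_Y$ lies in $\cO_B$. This defines $\rho:B\to Y$ with $\pi\rho=F_B^e$ and $\rho\pi=F^e_Y$. Both $\pi$ and $\rho$ are finite universal homeomorphisms, and $\rho$ is flat since $B$ and $Y$ are smooth. On a smooth variety, flat pull-back by $F^e$ multiplies cycles of codimension $k$ by $q^k$. Hence $\rho^*\pi^*$ and $\pi^*\rho^*$ are multiplication by $q^k$ on such cycles.

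\begin{Lemma}\label{free}
For $k\le n$ the group $\CH^k(Y)$ is torsion-free, and
\[
\pi^*c_k(\pi_*\cE)=(q^kP_k)(\Omega_{Y/B},\cE).
\]
\end{Lemma}

\begin{proof}
Let $\Gamma=\mathrm{GL}_n\times\mathrm{GL}_m\subset H$ be the group of linear substitutions and $T$ its diagonal torus. For $j\ge1$ let $R_j\subset H$ be the subgroup acting trivially on $\Lambda/\n^{j+1}$ and on $\Lambda^m/\n^j\Lambda^m$. Then $H=\Gamma R_1$, and $R_j=1$ for large $j$. Each $R_j/R_{j+1}$ is a vector group on which $\Gamma$ acts linearly. So each map $U/\Gamma R_{j+1}\to U/\Gamma R_j$ is a torsor under a vector bundle. Also $U/T\to U/\Gamma$ is a composite of such torsors and flag bundles. Therefore $\CH^k(Y)\to\CH^k(U/T)$ is injective.

In degrees at most $n$, the ring $\CH^*(U/T)$ is the polynomial ring over $\Z$ on the weights $x_i$ of $\n/\n^2$ and $y_b$ of $\Lambda^m/\n\Lambda^m$; see \cite{T}. These two representations give the pull-backs of $\Omega_{Y/B}$ and $\cE$. The pull-back of $\pi_*\cE$ is given by $\Lambda^m$, whose weights are $y_b+\sum a_ix_i$ with $0\le a_i<q$. Both assertions follow.
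\end{proof}

\begin{Lemma}\label{universal}
For $1\le k\le n$, we have in $\CH^k(B)$
\[
\delta_kc_k(\pi_*\cE)=(\delta_kP_k)(\rho^*\Omega_{Y/B},\rho^*\cE).
\]
\end{Lemma}

\begin{proof}
Let $Z\subset B$ be a subvariety of codimension $j$ with generic point $z$, and let $\widetilde Z\subset Y$ be its reduced preimage. Since $\pi$ has degree $q^n$, we have $\pi^*[Z]=q^np^{-a_Y(z)}[\widetilde Z]$ as cycles. Applying $\rho^*$ and cancelling in the group of cycles gives
\[
\rho^*[\widetilde Z]=p^{a_Y(z)-e(n-j)}[Z].
\]
Let $C$ be the subring $\rho^*\CH^*(Y)_{(p)}$ of $\CH^*(B)_{(p)}$, and write $w_j=w_j(\pi_*\cE)$. The last equality and Theorem~\ref{key} show that
\begin{equation}\label{image}
p^bw_j\in p^{b+\lambda_j}C\qquad\text{whenever }b\ge0\text{ and }b+\lambda_j\ge0 .
\end{equation}
In particular $\delta_kw_k\in C$.

Consider a product $w_{j_1}\cdots w_{j_t}$ of degree $k$, with $t\ge2$ and $j_1\le\dots\le j_t$. By \eqref{num1}, $\lambda_j\ge n-2j$ for $j\le n$. So $\lambda_{j_i}\ge0$ for $i<t$, and $\lambda_{j_1}+\lambda_{j_t}\ge0$. By \eqref{image}, the product of the first $t-1$ factors lies in $p^{\lambda_{j_1}}C$, while $p^{\lambda_{j_1}}w_{j_t}\in C$. Thus the whole product lies in $C$. Remark~\ref{witt} now gives $\delta_kc_k(\pi_*\cE)\in C$.

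The cokernel of $\rho^*:\CH^k(Y)\to\CH^k(B)$ is killed by $q^k$, so it is unchanged by localization at $p$. Hence the difference of the two sides in the lemma is $\rho^*\gamma$ for some $\gamma\in\CH^k(Y)$. By Lemma~\ref{free} this difference is killed by $\pi^*$. So $q^k\gamma=0$, and $\gamma=0$ because $\CH^k(Y)$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chern}]
(1) Integrality is Lemma~\ref{denom}. Locally $X$ has a $p$-basis $u_1,\dots,u_n$, consisting of regular parameters at a point and lifts of a $p$-basis of its residue field. There
\[
F^e_*\cO_X=\cO_X[T_1,\dots,T_n]/(T_1^q-u_1,\dots,T_n^q-u_n).
\]
After adjoining $q$-th roots of the $u_i$, this algebra becomes $\cO\otimes\Lambda$. So the pair $(F^e_*\cO_X,F^e_*E)$ is the twist of $(\Lambda,\Lambda^m)$ by an fppf $G$-torsor $\mathcal T\to X$.

Put $X'=(\mathcal T\times_{\Fp}U)/G$, with projections $\nu:X'\to X$ and $\phi:X'\to B$. The scheme $X'$ is open in the vector bundle $(\mathcal T\times V)/G$ over $X$, with complement of codimension $n+1$. So $\nu^*$ is an isomorphism on $\CH^k$. The morphism $\phi$ is flat, since its base change to $U$ is the projection $\mathcal T\times U\to U$. Flat pull-back $\phi^*$ is therefore defined on $\CH^k$ and commutes with Chern classes; this does not require $\phi$ to be of finite type. Moreover
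\[
\nu^*(F^e_*\cO_X,F^e_*E)\simeq\phi^*(\pi_*\cO_Y,\pi_*\cE),
\]
since both pairs are twists by the torsor $\mathcal T\times U\to X'$.

For any twist $(\cA,\mathcal M)$ of $(\Lambda,\Lambda^m)$, the $q$-th power map is a ring homomorphism $\cA\to\cO$. It defines bundles $\Omega_{\cA/\cO}\otimes_\cA\cO$ and $\mathcal M\otimes_\cA\cO$, whose formation commutes with pull-back. On $X$ they are $\Omega_X$ and $E$. On $B$ they are $\rho^*\Omega_{Y/B}$ and $\rho^*\cE$. Thus $\phi^*$ takes the identity of Lemma~\ref{universal} to $\nu^*$ of the desired identity, which proves (1).

(2) Let $Q$ be the given polynomial, which we may take homogeneous of degree $k$. For each partition $k=k_1+\dots+k_s$, take $X=\PP^{k_1}\times\dots\times\PP^{k_s}\times\PP^{n-k}$ and restrict to a fiber over the last factor. By (1) with $E=\cO_X$, the rational polynomial $Q-\delta P_k$ vanishes on the Chern classes of every $\PP^{k_1}\times\dots\times\PP^{k_s}$. The matrix of Chern numbers of these products does not depend on the ground field and is nonsingular \cite[Section~16]{MS}. Hence $Q=\delta P_k$, and $\delta_k\mid\delta$ by Lemma~\ref{denom}.
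\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both sides are additive in $M$, so we may assume that $M$ is nonzero and torsion-free. F-finite rings are excellent \cite{Ku}. So the locus $X\subset\Spec A$ where $A$ is regular and $M$ is locally free is open, and its complement has codimension at least two. Thus $\Cl(A)=\CH^1(X)$, with $\cl$ corresponding to $c_1$. Since $(p,n)\ne(2,1)$, we have $\delta_1=1$. By \eqref{defP},
\[
P_1=q^{n-1}\sum_b y_b+m\,\frac{q^n-q^{n-1}}2\sum_i x_i .
\]
Now apply Theorem~\ref{chern} with $k=1$.
\end{proof}

\begin{Remark}\label{canonical}
For primes $\mathfrak p\subset\mathfrak q$ of an F-finite ring, Kunz \cite{Ku} proved
\[
[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]
=p^{\mathrm{ht}(\mathfrak q/\mathfrak p)}[\kappa(\mathfrak q):\kappa(\mathfrak q)^p].
\]
Let $S$ be an F-finite regular local ring. Let $A'$ be a normal domain that is a finite $S$-algebra, and put $c=\dim S-\dim A'$. Then $\omega_{A'}\simeq\Ext^c_S(A',S)$.

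Indeed, write $A'=S'/I$ with $S'=S[z_1,\dots,z_t]$. The module $\Ext^c_S(A',S)\simeq\Ext^{c+t}_{S'}(A',S')$ is reflexive, and it equals $\det(I/I^2)^*$ on the regular locus. On that locus the conormal sequence
\[
0\to I/I^2\to\Omega_{S'}\otimes A'\to\Omega_{A'}\to0
\]
is exact, as one sees by counting ranks with Kunz's formula. Since $\Omega_{S'}$ is free, $\det(I/I^2)^*\simeq\det\Omega_{A'}$ there.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from Theorem~\ref{main} and Kunz's formula.

Both sides of (2) are additive, and both vanish on modules of dimension at most $d-2$. If $M=A/\mathfrak p$ has dimension $d-1$, then $[{}^eM]\equiv q^{n-1}[M]$ and $[M]^\dagger\equiv-[M]$, so the formula holds.

It remains to treat the normalization $M=A'$ of a $d$-dimensional domain $A/\mathfrak p$. The modules $\Ext_S^{c+i}(A',S)$ with $i>0$ have dimension at most $d-2$. Hence $[A']^\dagger\equiv[\omega_{A'}]$ by Remark~\ref{canonical}. Modulo modules supported in codimension at least two, a class in $\mathrm G_0(A')$ is determined by its rank and its determinant. So the formula follows from Theorem~\ref{main} for $A'$.
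\end{proof}

\section{Some examples}

\begin{Example}\label{c2}
Let $n\ge2$ and $K_X=c_1(\Omega_X)$. Expanding \eqref{defP} gives
\[
\begin{split}
c_2(F^e_*\cO_X)={}&\frac{q^n-q^{n-2}}{12}\,c_2(\Omega_X)\\
&+\frac{3q^{2n-2}(q-1)^2-2q^{n-2}(q-1)(2q-1)}{24}\,K_X^2 ,
\end{split}
\]
the formula obtained with rational coefficients in \cite{K}. By Theorem~\ref{chern} it holds in $\CH^2(X)$ except in three cases. The least multiplier is $4$ for $(p,n)=(2,2)$, it is $3$ for $(p,n)=(3,2)$, and it is $2$ for $(q,n)=(2,3)$.
\end{Example}

\begin{Example}
The classes computed by the theorems can be nonzero $p$-torsion. Let $q=2$, and let $A$ be the fourth Veronese subring of $\mathbb F_2[z_1,\dots,z_n]$. Let $L_i$ be the module spanned by the monomials of degree congruent to $i$ modulo $4$. The complement $X$ of the vertex in $\Spec A$ has
\[
\CH^*(X)=\Z[h]/(4h,h^n),\qquad c_1(L_i)=ih,\qquad c(\Omega_X)=(1-h)^n .
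\]
We decompose ${}^1A$ by sorting monomials according to the parities of their exponents.
\begin{enumerate}
\item For $n=2$ we get ${}^1A\simeq L_0\oplus L_1\oplus L_2\oplus L_3$. So $\cl({}^1A)=2h=\cl(\omega_A)$, in agreement with Theorem~\ref{main}. This class has order two, so even the doubled formula does not detect it.
\item For $n=4$ we get ${}^1A\simeq(L_0\oplus L_2)^{\oplus2}\oplus(L_1\oplus L_3)^{\oplus6}$. So $c_2(F_*\cO_X)=2h^2\ne0$. Example~\ref{c2} gives the same value, $c_2(\Omega_X)+7K_X^2=2h^2$.
\end{enumerate}
\end{Example}

\begin{Example}\label{elliptic}
Let $X$ be an ordinary elliptic curve over $\overline{\mathbb F}_2$. The line bundle $\det F_*\cO_X=F_*\cO_X/\cO_X$ has degree zero. It has no nonzero section, because Frobenius is injective on $H^1(X,\cO_X)$. Hence it is nontrivial, and it stays nontrivial on the affine curve $\Spec A$ obtained by removing the origin. Thus $\omega_A\simeq A$ but $\cl({}^1A)\ne0$. So for $(p,n)=(2,1)$ the class $\cl({}^1A)$ need not be any multiple of $\cl(\omega_A)$.
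\end{Example}

\end{document}
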